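\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[vlined,linesnumbered,ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\myparagraph}[1]{\vspace{3pt}\noindent{\bf #1~~}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\OPT}{{\rm OPT}}
\newcommand{\tflow}{T_{\rm maxflow}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calW}{\mathcal{W}}

\title{\Large\bf Balanced Edge and Vertex Separators\\ via Chaining in Low Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

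\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Kolmogorov and Spalding-Jamieson: the minimum balanced element cut, a common generalization of edge and vertex separators, has an $O(\sqrt{(\log n)/\varepsilon})$ pseudo-approximation computable in the time of $n^{\varepsilon}\polylog(n)$ maximum flows. Earlier proofs of this tradeoff, even for edge separators, rest on Sherman's algorithmic chaining theorem for correlated Gaussian directions. We do without it. We project the current embedding to dimension $d=\Theta(\varepsilon\log n)$, where we can afford one maximum flow for each of the $2^d$ sign vectors, and then collect chains greedily. A variance bound on the discrete cube shows that there are enough chains.
\end{abstract}

\section{Introduction}\label{sec:intro}

Divide and conquer on a graph begins by removing a cheap set of vertices or edges so that no remaining piece is too large. The following definition from~\cite{KS} covers both kinds of removal.

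Let $G=(V,E)$ have $n$ vertices and $m=\Omega(n)$ edges. Each element $z\in V\cup E$ has a weight $w(z)$, which is either a polynomially bounded nonnegative integer or $\infty$. An \defn{element cut} is a partition $(A,B,C)$ of $V$, and its cost is $w(C)+w(E(A,B))$. It is \defn{$c$-balanced} if $|A|,|B|\le(1-c)n$. Infinite edge weights give vertex separators, and infinite vertex weights give edge separators. Let $\OPT_c$ be the least cost of a $c$-balanced element cut, assumed finite. Let $\tflow(m,m)\ge m$ be the time needed for a maximum flow in a directed network with $O(m)$ nodes and arcs and polynomially bounded integer capacities.

Our purpose is a simpler proof of the main theorem of Kolmogorov and Spalding-Jamieson.

\begin{theorem}[{\cite[Theorem 1]{KS}}]\label{thm:main}
Fix $c\in(0,1/2)$ and let $\varepsilon\in[\Theta(1/\log n),\Theta(1)]$. Given $G$ and $w$, a Monte-Carlo algorithm finds, with high probability, a $\Theta(1)$-balanced element cut of cost $O(\OPT_c\cdot\sqrt{(\log n)/\varepsilon})$ in time $O(n^{\varepsilon}\cdot\tflow(m,m)\cdot\polylog(n))$.
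\end{theorem}

The two ends of the range are of most interest.
\begin{itemize}
\item For constant $\varepsilon$ the ratio is $O(\sqrt{\log n})$, and the flow algorithm of~\cite{maxflow} gives time $m^{1+\varepsilon+o(1)}$.
\item For $\varepsilon=\Theta(1/\log n)$ the ratio is $O(\log n)$, at the price of $\polylog(n)$ maximum flows.
\end{itemize}
The paper~\cite{KS} also has a separate result for graphs with a small padding bound, which we do not treat.

\subsection{History}

\begin{table}[htb]
\centering\footnotesize
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|l|}
\hline
\textbf{Problem} & \textbf{Year} & \textbf{Ref} & \textbf{How chains are found}\\
\hline
Edge cuts & 2009 & \cite{Sherman} & Correlated Gaussians shuffled with independent ones\\
Directed expansion & 2024 & \cite{LTW} & Chaining theorem of \cite{Sherman}\\
Edge cuts & 2025 & \cite{Kol} & Correlated Gaussians, with a simplified analysis\\
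Element cuts & 2026 & \cite{KS} & Chaining theorem of \cite{Sherman,Kol}\\
Element cuts & \multicolumn{2}{c|}{This paper} & Depth-first search in dimension $\Theta(\varepsilon\log n)$\\
\hline
\end{tabular}
\caption{Proofs of ratio $O(\sqrt{(\log n)/\varepsilon})$ with $n^{\varepsilon}\polylog(n)$ maximum flows.}
\label{tab:history}
\end{table}

Arora, Rao and Vazirani~\cite{ARV} obtained ratio $O(\sqrt{\log n})$ for edge separators by rounding a semidefinite program (SDP), and the same ratio for vertex separators followed in~\cite{ACMM,FHL}. The analysis in~\cite{ARV}, sharpened by Lee~\cite{Lee}, links matching edges into a short chain with distant endpoints. Rothvoss~\cite{Rothvoss} and Barak and Steurer~\cite{BS} gave cleaner proofs that such a chain exists.

Fast algorithms based on single-commodity flows start with Khandekar, Rao and Vazirani~\cite{KRV}, and reached ratio $O(\log n)$ in~\cite{AK,OSVV}. Sherman~\cite{Sherman} obtained the full tradeoff for edge cuts by showing how to sample many chains at once. Lau, Tung and Wang~\cite{LTW} and Kolmogorov~\cite{Kol} removed an inner loop from his algorithm by treating chains as violated triangle inequalities. Kolmogorov also gave the simplest proof of the chaining theorem that we know. The proof of Theorem~\ref{thm:main} in~\cite{KS} cites that theorem and combines it with a new SDP relaxation and a new primal-dual framework (see Table~\ref{tab:history}). More recently, Spalding-Jamieson~\cite{SJ} gained a factor $\log\log n$ in the undirected cut-matching game; this concerns only the polylogarithmic end of the tradeoff.

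\subsection{Technical Overview}

As in~\cite{AK,Kol,KS}, matrix multiplicative weights maintains a vector $v_x$ for each vertex. In every round we need either a cheap cut, or an inequality that the vectors violate and an optimal cut satisfies. We sort the vertices along a direction and send flow from the lowest to the highest. A small flow gives a cut, and a large flow gives a fractional matching. If many matched pairs have squared length above a threshold $\Delta$, the matching gives the inequality. The resulting ratio is $O(1/\Delta)$. The difficult case is when every direction yields mostly short pairs. These must then be linked into many chains that violate the triangle inequality for squared distances.

\myparagraph{The earlier approach}
In~\cite{Sherman,Kol} one samples a sequence of strongly correlated Gaussian directions and composes their matchings. Only a fraction $n^{-O(\varepsilon)}$ of the chains is guaranteed to survive, so the analysis must follow a rare event through all the steps. It relies on reverse hypercontractivity.

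\myparagraph{First step: project to low dimension}
We instead project once to $\RR^d$, with $d=\Theta(\varepsilon\log n)$, and compute a matching for \emph{every} direction in $\{\pm1\}^d$. Their union contains a chain of $\lceil\sqrt d\,\rceil$ short pairs whose projected endpoints are at distance $\Omega(1)$. The projection expands squared distances by at most $O((\log n)/d)$, so the original endpoints are at squared distance $\Omega(d/\log n)$. This exceeds $\lceil\sqrt d\,\rceil\Delta$ for a threshold with $1/\Delta=\Theta((\log n)/\sqrt d)$, which is the ratio in Theorem~\ref{thm:main}.

\myparagraph{Second step: pack chains greedily}
Such a chain still exists after any small constant fraction of the vertices is deleted. Hence every maximal family of disjoint chains is large. In dimension $d$, a maximal family can be found by $2^{O(d)}$ passes of depth-first search. Thus we only ever need to prove that \emph{one} chain exists.

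To our knowledge these two steps are new in this setting. The existence proof (Lemma~\ref{lem:chaining}) adapts known Gaussian arguments to the cube. It uses expected maxima over neighborhoods as in~\cite{Rothvoss}, summed into one potential and controlled by a variance bound as in~\cite{BS}. The material of Sections~\ref{sec:MW}--\ref{sec:flow} is adapted from~\cite{KRV,AK,Kol,KS}, and we include its proofs. We test each inequality directly against one optimal cut, so no SDP or dual solution is needed; analyses without an SDP go back to~\cite{KRV,OSVV}.

\subsubsection{Bit complexity}
As in~\cite{KS}, the values of our capacities do not depend on the vectors. After scaling by one integer $k\le n$, they are polynomially bounded integers. Outside the flow computations, we count arithmetic operations and Gaussian samples at unit cost.

\section{Preliminaries}\label{sec:prelim}

Hidden constants may depend on $c$. We assume that $n$ exceeds a constant depending on $c$, since smaller instances can be solved by enumeration, and that $\varepsilon\le1$, which affects only constants. Set
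\begin{equation}\label{eq:param}
d=\max\Bigl\{1,\Bigl\lfloor\frac{\varepsilon\ln n}{4}\Bigr\rfloor\Bigr\},\qquad
K=\lceil\sqrt d\,\rceil,\qquad
k=\Bigl\lfloor\frac{c^3n}{288}\Bigr\rfloor,\qquad
r=\frac{ck}{2000n},\qquad
\Delta=\frac{r^2d}{384K\ln n}.
\end{equation}
Thus $k=\Theta(n)$, $r=\Theta(1)$ and $24^d=O(n^\varepsilon)$. The approximation ratio and the width will be governed by
\[
\kappa=\frac{96}{\Delta}=O\bigl(\sqrt{(\log n)/\varepsilon}\bigr),\qquad\qquad
\rho=\frac{128Kn}{k\Delta}=\Theta(\log n).
\]

For the analysis, fix an optimal $c$-balanced element cut $(A^*,B^*,C^*)$. Fix also $\chi\in\{\pm1\}^V$ that is $-1$ on $A^*$, is $+1$ on $B^*$, and takes each value at least $cn$ times. Such a vector exists. Indeed, the number of negative entries can be any integer from $|A^*|\le(1-c)n$ to $n-|B^*|\ge cn$, and $[cn,(1-c)n]$ contains an integer.

An \defn{embedding} $v$ assigns a Euclidean vector $v_x$ to each $x\in V$; we view $\chi$ as an embedding in $\RR$. For a symmetric matrix $R$ put $R[v]=\sum_{x,y}R_{xy}\langle v_x,v_y\rangle$. With $L_{xy}=(e_x-e_y)(e_x-e_y)^T$ we have
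\[
I[v]=\sum_x\|v_x\|^2,\qquad\qquad L_{xy}[v]=\|v_x-v_y\|^2 .
\]
Let $\calC$ be the set of nonnegative combinations of the matrices $e_xe_x^T$ and $L_{xy}$. We write $R\bullet X=\Tr(RX)$, and $\|R\|$ for the spectral norm.

A nonnegative weighting $D$ of unordered pairs of vertices has Laplacian $\calL(D)=\sum_{xy}D(xy)L_{xy}$, whose norm is at most twice the maximum weighted degree. We call $D$ a \defn{fractional matching} if all weighted degrees are at most $1$.

Besides the max-flow min-cut theorem, we quote four standard facts.
\begin{itemize}
\item \emph{Golden--Thompson inequality}~\cite[Section IX.3]{Bhatia}. For symmetric $M,N$ we have $\Tr e^{M+N}\le\Tr(e^Me^N)$.
\item \emph{Johnson--Lindenstrauss lemma}~\cite{JL,IM}. For each constant $b$ there is $\ell=O(\log n)$ such that an $\ell\times n$ matrix with independent $\calN(0,1/\ell)$ entries preserves the squared norms of any $n^2$ given vectors up to factors $1\pm0.1$, with probability at least $1-n^{-b}$.
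\item \emph{Efron--Stein inequality}~\cite[Theorem 3.1]{BLM}. Let $u$ be uniform in $\{\pm1\}^d$, and let $u^{(i)}$ be $u$ with coordinate $i$ negated. Every real function $f$ satisfies $\operatorname{Var}f\le\frac12\,\EE_u\sum_i\bigl(f(u)-f(u^{(i)})\bigr)_+^2$.
\item \emph{Flow decomposition by dynamic trees}~\cite{ST} (see also~\cite[Lemma 3.7]{Sherman}). An $s$-$t$ flow on $O(m)$ arcs splits into cycles and $O(m)$ paths. The value, first arc and last arc of all these paths can be listed in $O(m\log m)$ time.
\end{itemize}

\section{The matrix multiplicative weights method}\label{sec:MW}

Let $X\succeq0$ have trace $n$. An embedding $v$ is a \defn{sketch} of $X$ if
\[
I[v]=n\qquad\text{and}\qquad \tfrac12\,R\bullet X\le R[v]\le2\,R\bullet X\quad\text{for all }R\in\calC .
\]
A \defn{feedback pair} for $v$ consists of matrices $P,Q\in\calC$ with
\[
P[v]\ge6n,\qquad Q[v]\le n,\qquad \|Q-P\|\le\rho .
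\]
The pair is \defn{sound} if $P[\chi]\le Q[\chi]$. So a sound pair is an inequality that holds for the optimal cut and fails badly for $v$. Set $\eta=1/(2\rho^2)$ and $T=\lceil5\rho^2\ln n\rceil=O(\log^3n)$.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
set $M_0=0$\;
\For{$t=0,1,\ldots,T-1$}{
compute a sketch $v$ of $X_t=n\,e^{M_t}/\Tr e^{M_t}$\;
call {\tt Oracle} on $v$; if it finds a cut, return that cut\;
otherwise take its feedback pair $(P,Q)$ and set $M_{t+1}=M_t+\eta(Q-P)$\;
}
\caption{Matrix multiplicative weights.}\label{alg:MW}
\end{algorithm}

\begin{theorem}\label{thm:MW}
Algorithm~\ref{alg:MW} cannot complete $T$ iterations with correct sketches and sound feedback pairs.
\end{theorem}
\begin{proof}
Suppose it does. In iteration $t$ the matrix $N=Q-P$ satisfies $N\bullet X_t\le2n-3n=-n$. Since $\|\eta N\|\le\eta\rho\le1$, we have $e^{\eta N}\preceq I+\eta N+\eta^2\rho^2I$. By Golden--Thompson,
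\[
\Tr e^{M_{t+1}}\le\Tr(e^{M_t}e^{\eta N})\le(1-\eta+\eta^2\rho^2)\Tr e^{M_t}=(1-\eta/2)\Tr e^{M_t}.
\]
Hence $\Tr e^{M_T}\le ne^{-\eta T/2}<1$, so $M_T$ is negative definite. But soundness gives $\chi^TM_T\chi\ge0$.
\end{proof}

\section{Implementation of Algorithm~\ref{alg:MW}}\label{sec:impl}

The matrices $X_t$ are never formed. Their sketches come from the next lemma.

\begin{lemma}\label{lem:sketch}
Given $\lambda\ge1$ and a symmetric $M$ with $\|M\|\le\lambda$, we can compute with high probability a sketch of $n\,e^M/\Tr e^M$ in dimension $\ell=O(\log n)$, using $O(\lambda^2\log n)$ products of $M$ with a vector.
\end{lemma}
\begin{proof}
Let $q=\lceil5\lambda^2\rceil$ and $F=(I+M/(2q))^q$. For $|y|\le\frac12$ we have $y-y^2\le\ln(1+y)\le y$. Applying this to the eigenvalues of $M/(2q)$ gives $e^{-0.1}e^M\preceq F^2\preceq e^M$. Take a Johnson--Lindenstrauss matrix $\Pi$ for the vectors $Fe_x$ and $F(e_x-e_y)$, and compute $\Pi F$ row by row with $\ell q$ products. Its columns form an embedding $\tilde v$ with
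\[
0.8\,R\bullet e^M\le\tilde{\vphantom{v}}R[\tilde v]\le1.1\,R\bullet e^M
\]
for $R=e_xe_x^T$ and $R=L_{xy}$, and therefore for all $R\in\calC$, including $I$. Rescaling $\tilde v$ so that $I[v]=n$ gives a sketch, because $1.1/0.8<2$.
\end{proof}

The oracle depends on a cost bound $\alpha$, which is fixed during a run of Algorithm~\ref{alg:MW}. Its task is the following.

\medskip
\noindent\fbox{\parbox{\dimexpr\textwidth-2\fboxsep-2\fboxrule\relax}{
{\bf Input}: a polynomially bounded integer $\alpha\ge1$, and an embedding $v$ in $\RR^\ell$ with $I[v]=n$.

{\bf Output}: either\\
(i) a $\frac{k}{2n}$-balanced element cut of cost less than $\alpha$; or\\
(ii) a feedback pair $(P,Q)$ for $v$ that is sound if $\alpha\ge\kappa\,\OPT_c$, and such that $Q-P$ can be multiplied by a vector in $O(m\log n)$ time.
}}
\medskip

We first dispose of embeddings in which most vectors lie close together. Call an unordered pair $xy$ \defn{distant} if $\|v_x-v_y\|\ge c/3$.

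\begin{proposition}\label{prop:easy}
Let $S=\{x:\|v_x\|^2\le2/c\}$ and $Q=\frac6{c^2n}\sum_{\{x,y\}\subseteq S}L_{xy}$. If $Q[v]\le n$, then $(6I,Q)$ is a valid output (ii). Otherwise there are at least $4kn$ distant pairs.
\end{proposition}
\begin{proof}
The sum of the $L_{xy}$ equals $|S|\operatorname{diag}({\bf1}_S)-{\bf1}_S{\bf1}_S^T$. So $Q$ can be applied in $O(n)$ time, and $\|Q-6I\|\le6/c^2\le\rho$. At most $cn/2$ vertices lie outside $S$, so $\chi$ takes each value at least $cn/2$ times on $S$. Therefore $Q[\chi]\ge\frac6{c^2n}\cdot4(cn/2)^2=6n=(6I)[\chi]$, which proves the first claim.

If $Q[v]>n$, the squared distances within $S$ sum to more than $c^2n^2/6$. Pairs that are not distant contribute at most $c^2n^2/18$ in total, and each pair contributes at most $8/c$. So the number of distant pairs is at least $(c^2n^2/9)/(8/c)=c^3n^2/72\ge4kn$.
\end{proof}

This test takes $O(n\log n)$ time. It leaves us with the following case.

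\begin{assumption}\label{ass:spread}
The embedding $v$ has at least $4kn$ distant pairs.
\end{assumption}

\begin{theorem}\label{thm:oracle}
Under Assumption~\ref{ass:spread}, there is a procedure with running time $O(24^d\cdot\tflow(m,m)\cdot\polylog(n))$ that produces output (i) or (ii) with probability at least $1/3$, and otherwise reports {\tt Fail}.
\end{theorem}

The main theorem follows quickly from this.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Implement {\tt Oracle} by Proposition~\ref{prop:easy}, followed if necessary by up to $\Theta(\log n)$ independent trials of Theorem~\ref{thm:oracle}. If all trials fail, abandon the current run. Let $W$ be the sum of the finite weights. Run Algorithm~\ref{alg:MW} for $\alpha=1,2,4,\ldots$, up to the first value that is at least $\kappa W$, and output the first cut found.

There are $O(\log n)$ runs of $O(\log^3n)$ iterations each. Every $M_t$ has norm at most $\eta\rho T=O(\log^2n)$ and can be applied in $O(Tm\log n)$ time, so a sketch costs $m\polylog(n)$. Since $24^d=O(n^\varepsilon)$, the total time is as claimed.

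With high probability all sketches are correct and no run is abandoned. Let $\alpha^*$ be the first value in the sequence with $\alpha^*\ge\kappa\,\OPT_c$. All feedback pairs in the run for $\alpha^*$ are sound. By Theorem~\ref{thm:MW}, that run or an earlier one returns a cut. This cut is $\frac k{2n}$-balanced and costs less than $\alpha^*$. If $\alpha^*=1$, its cost is $0$ by integrality. Otherwise $\alpha^*<2\kappa\,\OPT_c$.
\end{proof}

The remaining two sections prove Theorem~\ref{thm:oracle}.

\section{Maximum flow subroutine}\label{sec:flow}

The graph $G$ enters the oracle only through the next lemma.

\begin{lemma}\label{lem:flow}
Let $A,B\subseteq V$ be disjoint sets of size $k$. With one maximum flow and $O(m\log n)$ further time, we can find either output (i), or a fractional matching $D$ on $O(m)$ pairs between $A$ and $B$ that has total weight at least $k/2$ and satisfies $\calL(D)[\chi]\le4k\,\OPT_c/\alpha$.
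\end{lemma}
\begin{proof}
Let $\mu=2\alpha/k$. Build a network with the following arcs:
\begin{itemize}
\item $(x^{\rm in},x^{\rm out})$ of capacity $w(x)$, for each $x\in V$;
\item $(x^{\rm out},y^{\rm in})$ and $(y^{\rm out},x^{\rm in})$ of capacity $w(xy)$, for each $xy\in E$;
\item $(s,x^{\rm in})$ for $x\in A$ and $(y^{\rm out},t)$ for $y\in B$, each of capacity $\mu$.
\end{itemize}
Replace infinite capacities by $\alpha$, and compute a maximum $s$-$t$ flow.

Suppose its value is less than $\alpha$. Let $Z$ be the source side of a minimum cut, and put
\[
A'=\{x:x^{\rm out}\in Z\},\qquad B'=\{x:x^{\rm in},x^{\rm out}\notin Z\},\qquad C'=\{x:x^{\rm in}\in Z,\ x^{\rm out}\notin Z\}.
\]
Each element of $C'\cup E(A',B')$ has an arc of its own leaving $Z$. So all these elements have finite weight, and $(A',B',C')$ costs less than $\alpha$. Each vertex of $B\cap A'$ or $A\cap B'$ has an arc of capacity $\mu$ leaving $Z$, so there are fewer than $\alpha/\mu=k/2$ such vertices. Hence $|A'|,|B'|\le n-k/2$, and we have output (i).

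Otherwise decompose the flow. For $x\in A$ and $y\in B$, let $\mu D(xy)$ be the total value of the paths $(s,x^{\rm in},\ldots,y^{\rm out},t)$. Then $D$ is a fractional matching of total weight at least $\alpha/\mu=k/2$. If $\chi_x\ne\chi_y$, such a path traverses an edge of $G$ on which $\chi$ changes sign. That edge lies in $E(A^*,B^*)$ or has an endpoint in $C^*$, so the path uses an arc of an element of the optimal cut. These arcs have total capacity at most $2\,\OPT_c$. Thus $\calL(D)[\chi]\le4\cdot2\,\OPT_c/\mu=4k\,\OPT_c/\alpha$.
\end{proof}

The sets $A,B$ will come from one random projection. Let $\Gamma$ be a $d\times\ell$ matrix with independent $\calN(0,1/d)$ entries, and put $p_x=\Gamma v_x$. For $u\in\{\pm1\}^d$, sort $V$ by increasing $\langle u,p_x\rangle$, and let $A_u$ and $B_u$ be the first and last $k$ vertices. Call $u$ \defn{good} if $\langle u,p_y-p_x\rangle\ge c/24$ for all $x\in A_u$ and $y\in B_u$.

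\begin{lemma}\label{lem:projection}
Under Assumption~\ref{ass:spread}, with probability at least $1/3$ both of the following hold.\\
(a) $\|p_x-p_y\|^2\le\frac{16\ln n}{d}\|v_x-v_y\|^2$ for all $x,y\in V$.\\
(b) At least half of the vectors $u\in\{\pm1\}^d$ are good.
\end{lemma}
\begin{proof}
{\bf (a)} For fixed $z\ne0$, the variable $Y=d\|\Gamma z\|^2/\|z\|^2$ is a sum of $d$ squares of independent standard Gaussians. So $\EE\,e^{Y/4}=2^{d/2}\le n$, and Markov's inequality gives $\Pr[Y>16\ln n]\le n^{-3}$. By the union bound, (a) fails with probability at most $1/n\le1/6$.

{\bf (b)} Fix $u$. Then $\langle u,p_x-p_y\rangle$ is a centered Gaussian with standard deviation $\|v_x-v_y\|$. Say that a distant pair \emph{collapses} if $|\langle u,p_x-p_y\rangle|<c/24$. The standard Gaussian density is below $1/2$, so each distant pair collapses with probability at most $1/8$. If $u$ is not good, every distant pair that avoids $A_u\cup B_u$ collapses. At most $2kn$ pairs meet $A_u\cup B_u$, so at least half of the distant pairs collapse. By Markov's inequality this has probability at most $1/4$. Applying Markov's inequality once more, to the fraction of vectors $u$ that are not good, shows that (b) fails with probability at most $1/2$.
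\end{proof}

\section{Chaining over the discrete cube}\label{sec:chaining}

The next lemma is the heart of the proof. It says that if all chains of $K$ edges have nearby endpoints, then matchings cannot advance far in a typical direction. Expectations are over uniform $u\in\{\pm1\}^d$.

\begin{lemma}\label{lem:chaining}
Let $H$ be a graph on $V$, and let $p$ be an embedding in $\RR^d$. Suppose that $\|p_x-p_y\|\le r$ whenever $\operatorname{dist}_H(x,y)\le K$. For each $u\in\{\pm1\}^d$, let $D_u$ be a fractional matching supported on edges of $H$. Then
\[
\EE_u\sum_{xy}D_u(xy)\,|\langle u,p_y-p_x\rangle|\;\le\;4rn .
\]
\end{lemma}
\begin{proof}
For $0\le j\le K$ define
\[
f_j(x,u)=\max\{\langle u,p_y-p_x\rangle:\operatorname{dist}_H(x,y)\le j\},\qquad\quad \bar f_j(x)=\EE_uf_j(x,u).
\]
We have $0=\bar f_0(x)\le\bar f_1(x)\le\dots\le\bar f_K(x)\le r\sqrt d\le rK$. So we can fix an index $j<K$ with
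\begin{equation}\label{eq:slow}
\sum_x\bigl(\bar f_{j+1}(x)-\bar f_j(x)\bigr)\le rn .
\end{equation}

Let $f$ be $f_j(x,\cdot)$ or $f_{j+1}(x,\cdot)$. If the maximum defining $f(u)$ is attained by $z=p_y-p_x$, then $f(u)-f(u^{(i)})\le\langle u-u^{(i)},z\rangle\le2|z_i|$ for every $i$. Since $\|z\|\le r$, Efron--Stein gives $\operatorname{Var}f\le2r^2$, and hence $\EE|f-\EE f|\le\frac32r$. Now put
\[
g(x,u)=|f_{j+1}(x,u)-f_j(x,-u)| .
\]
As $-u$ is also uniform, we get $\EE_ug(x,u)\le\bar f_{j+1}(x)-\bar f_j(x)+3r$. Together with~\eqref{eq:slow}, this gives
\begin{equation}\label{eq:g}
\EE_u\sum_xg(x,u)\le4rn .
\end{equation}

Fix $u$ and an edge $xy$ of $H$, named so that $\delta=\langle u,p_y-p_x\rangle\ge0$. A vertex within $j$ steps of one endpoint is within $j+1$ steps of the other. Therefore
\[
f_{j+1}(x,u)\ge f_j(y,u)+\delta,\qquad\qquad f_{j+1}(y,-u)\ge f_j(x,-u)+\delta .
\]
Adding these and grouping the terms by vertex yields $2\delta\le g(x,u)+g(y,-u)$. Multiply by $D_u(xy)$ and sum over the edges. All degrees of $D_u$ are at most $1$ and $g\ge0$, so
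\[
2\sum_{xy}D_u(xy)\,|\langle u,p_y-p_x\rangle|\le\sum_xg(x,u)+\sum_yg(y,-u).
\]
Take expectations and apply~\eqref{eq:g} to both sums.
\end{proof}

\subsection{Packing algorithm}

We detect far-apart endpoints with the test vectors $\calA=\{a\in\mathbb Z^d:\|a\|\le2\sqrt d\}$. Each of them has $\|a\|_1\le2d$, so
\[
|\calA|\le4^d\sum_{a\in\mathbb Z^d}2^{-\|a\|_1}=12^d .
\]
They can be listed coordinate by coordinate in time $12^dd^{O(1)}$. Every $z\in\RR^d$ satisfies
\begin{equation}\label{eq:net}
\sqrt d\,\|z\|\;\le\;\max_{a\in\calA}\langle a,z\rangle\;\le\;2\sqrt d\,\|z\| .
\end{equation}
The upper bound is Cauchy--Schwarz. For the lower bound, round each coordinate of $\sqrt d\,z/\|z\|$ away from zero to an integer. This adds at most $\sqrt d$ to the norm and does not decrease the inner product with $z$.

A \defn{chain} in $H$ is a sequence $(x_0,\ldots,x_K)$ in which consecutive vertices are equal or adjacent. It is \defn{stretched} if $\langle a,p_{x_K}-p_{x_0}\rangle\ge r\sqrt d$ for some $a\in\calA$. A \defn{packing} is a set of stretched chains, no two of which have the same vertex in the same position.

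\begin{lemma}\label{lem:packing}
An inclusion-maximal packing can be found in time $O(12^d(n+|E(H)|)\polylog(n))$.
\end{lemma}
\begin{proof}
We use the blocking-flow search of Dinic~\cite{Dinic}. Form the acyclic digraph on $V\times\{0,\ldots,K\}$ with an arc from $(x,i-1)$ to $(y,i)$ whenever $x=y$ or $xy\in E(H)$. Chains are paths from layer $0$ to layer $K$, and the paths in a packing must be node-disjoint. Whenever we add a path to the packing, we delete its nodes permanently.

Make one pass for each $a\in\calA$. A pass starts with all nodes unmarked and takes the vertices $x$ in increasing order of $\langle a,p_x\rangle$. During the turn of $x$, a \emph{target} is a node $(y,K)$ with $\langle a,p_y\rangle\ge\langle a,p_x\rangle+r\sqrt d$. If $(x,0)$ is still present, run a depth-first search from it through unmarked nodes, marking each node from which the search backtracks. On reaching a target, add the current path to the packing and end the turn.

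By induction, no target is reachable from a marked node. This remains true throughout the pass, because the digraph and the set of targets only shrink. So after the turn of $x$, either $(x,0)$ is deleted or it reaches no target. After all passes no stretched chain is left, and the packing is maximal.

Each node entered during a turn is marked or deleted in that turn. Hence a pass scans each of the $O(K(n+|E(H)|))$ arcs at most once.
\end{proof}

\subsection{Wrap-up: proof of the oracle bound}

For a nonempty packing $\calW$, put $\theta=n/(|\calW|K\Delta)$ and
\begin{equation}\label{eq:PQ}
P_\calW=\theta\sum_{(x_0,\ldots,x_K)\in\calW}L_{x_0x_K},\qquad\qquad
Q_\calW=\theta\sum_{(x_0,\ldots,x_K)\in\calW}\ \sum_{i=1}^KL_{x_{i-1}x_i}.
\end{equation}
The procedure promised in Theorem~\ref{thm:oracle} is as follows.

\medskip
\begin{algorithm}[H]
\DontPrintSemicolon
sample $\Gamma$ and compute $p_x=\Gamma v_x$ for all $x\in V$\;
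\For{$u\in\{\pm1\}^d$}{
apply Lemma~\ref{lem:flow} to $A_u,B_u$; return the cut if one is found, otherwise call the matching $D_u$\label{line:cut}\;
if $\calL(D_u)[v]\ge k\Delta/4$, return $P=\frac{24n}{k\Delta}\calL(D_u)$ and $Q=I$\label{line:long}\;
}
let $H$ consist of all pairs $xy$ with $\|v_x-v_y\|^2\le\Delta$ and $D_u(xy)>0$ for some $u$\;
compute a maximal packing $\calW$ in $H$\;
if $|\calW|\ge k/(16K)$ and $P_\calW[v]\ge6n$, return $(P_\calW,Q_\calW)$; otherwise report {\tt Fail}\label{line:chains}\;
\caption{One trial of {\tt Oracle}.}\label{alg:oracle}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Algorithm~\ref{alg:oracle} computes at most $2^d$ maximum flows, and $H$ has $O(2^dm)$ edges. The running time thus follows from Lemma~\ref{lem:packing}. Since $|\calW|\le n$, any returned matrices have $O(m+nK)=O(m\log n)$ nonzero entries.

\myparagraph{Every output is valid.}
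For line~\ref{line:cut} this is Lemma~\ref{lem:flow}.

At line~\ref{line:long} we have $P[v]\ge6n$, $Q[v]=n$ and $\|Q-P\|\le1+48n/(k\Delta)\le\rho$. If $\alpha\ge\kappa\,\OPT_c$, then Lemma~\ref{lem:flow} gives $P[\chi]\le96n\,\OPT_c/(\alpha\Delta)\le n=Q[\chi]$, so the pair is sound.

At line~\ref{line:chains} the bound $P_\calW[v]\ge6n$ is checked explicitly, and $Q_\calW[v]\le\theta|\calW|K\Delta=n$ by the definition of $H$. Each vertex occurs at most once in each position. So the two sums in~\eqref{eq:PQ} are Laplacians of multigraphs with degrees at most $2K$, and
\[
\|Q_\calW-P_\calW\|\le8K\theta\le\frac{128Kn}{k\Delta}=\rho .
\]
The pair is sound, because if $\chi$ differs at the two ends of a chain, then it differs across one of its steps.

\myparagraph{The trial succeeds with probability at least $1/3$.}
Suppose that (a) and (b) of Lemma~\ref{lem:projection} hold and that line~\ref{line:chains} is reached. We show that both of its tests pass.

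Assume that $|\calW|<k/(16K)$. The set $U$ of vertices used by $\calW$ then has size at most $(K+1)|\calW|\le k/8$. Obtain $H'$ from $H$ by removing all edges that meet $U$, and let $D'_u$ be the restriction of $D_u$ to the edges of $H'$. Each $D_u$ has total weight at least $k/2$. Its pairs of squared length above $\Delta$ weigh at most $k/4$, since line~\ref{line:long} did not return. Its pairs meeting $U$ weigh at most $k/8$. So $D'_u$ has total weight at least $k/8$, and (b) gives
\[
\EE_u\sum_{xy}D'_u(xy)\,|\langle u,p_y-p_x\rangle|\;\ge\;\frac12\cdot\frac k8\cdot\frac c{24}\;=\;\frac{ck}{384}\;>\;\frac{ck}{500}\;=\;4rn .
\]
By Lemma~\ref{lem:chaining}, some path in $H'$ with at most $K$ edges has endpoints $x,y$ with $\|p_x-p_y\|>r$. This path has at least one edge, so it avoids $U$. Repeating its last vertex makes it a chain, which is stretched by~\eqref{eq:net}. This contradicts the maximality of $\calW$. Hence $|\calW|\ge k/(16K)$.

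Finally, by~\eqref{eq:net} every chain in $\calW$ has $\|p_{x_K}-p_{x_0}\|\ge r/2$. By (a) and~\eqref{eq:param},
\[
\|v_{x_K}-v_{x_0}\|^2\ge\frac{d}{16\ln n}\cdot\frac{r^2}4=6K\Delta .
\]
Therefore $P_\calW[v]\ge\theta|\calW|\cdot6K\Delta=6n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACMM}
A.~Agarwal, M.~Charikar, K.~Makarychev, and Y.~Makarychev.
$O(\sqrt{\log n})$ approximation algorithms for min UnCut, min 2CNF deletion, and directed cut problems.
In {\em STOC}, pages 573--581, 2005.

\bibitem{AK}
S.~Arora and S.~Kale.
A combinatorial, primal-dual approach to semidefinite programs.
{\em Journal of the ACM}, 63(2), 2016.

\bibitem{ARV}
S.~Arora, S.~Rao, and U.~Vazirani.
Expander flows, geometric embeddings and graph partitioning.
{\em Journal of the ACM}, 56(2), 2009.

\bibitem{BS}
B.~Barak and D.~Steurer.
{\em Proofs, beliefs, and algorithms through the lens of sum-of-squares}.
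Lecture notes, chapter on the Arora--Rao--Vazirani algorithm, 2016.

\bibitem{Bhatia}
R.~Bhatia.
{\em Matrix Analysis}. Springer, 1997.

\bibitem{BLM}
S.~Boucheron, G.~Lugosi, and P.~Massart.
{\em Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{maxflow}
L.~Chen, R.~Kyng, Y.~Liu, R.~Peng, M.~Probst Gutenberg, and S.~Sachdeva.
Maximum flow and minimum-cost flow in almost-linear time.
{\em Journal of the ACM}, 72(3), 2025.

\bibitem{Dinic}
E.~A.~Dinic.
Algorithm for solution of a problem of maximum flow in a network with power estimation.
{\em Soviet Mathematics Doklady}, 11:1277--1280, 1970.

\bibitem{FHL}
U.~Feige, M.~Hajiaghayi, and J.~R.~Lee.
Improved approximation algorithms for minimum weight vertex separators.
{\em SIAM Journal on Computing}, 38(2):629--657, 2008.

\bibitem{IM}
P.~Indyk and R.~Motwani.
Approximate nearest neighbors: towards removing the curse of dimensionality.
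In {\em STOC}, pages 604--613, 1998.

\bibitem{JL}
W.~B.~Johnson and J.~Lindenstrauss.
Extensions of Lipschitz mappings into a Hilbert space.
{\em Contemporary Mathematics}, 26:189--206, 1984.

\bibitem{KRV}
R.~Khandekar, S.~Rao, and U.~Vazirani.
Graph partitioning using single commodity flows.
{\em Journal of the ACM}, 56(4), 2009.

\bibitem{Kol}
V.~Kolmogorov.
A simpler and parallelizable $O(\sqrt{\log n})$-approximation algorithm for sparsest cut.
{\em ACM Transactions on Algorithms}, 21(4), 2025. arXiv:2307.00115.

\bibitem{KS}
V.~Kolmogorov and J.~Spalding-Jamieson.
Fast approximation algorithms for balanced edge and vertex separators.
arXiv:2603.15782, 2026.

\bibitem{LTW}
L.~C.~Lau, K.~C.~Tung, and R.~Wang.
Fast algorithms for directed graph partitioning using flows and reweighted eigenvalues.
In {\em SODA}, pages 591--624, 2024.

\bibitem{Lee}
J.~R.~Lee.
On distance scales, embeddings, and efficient relaxations of the cut cone.
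In {\em SODA}, pages 92--101, 2005.

\bibitem{OSVV}
L.~Orecchia, L.~J.~Schulman, U.~Vazirani, and N.~K.~Vishnoi.
On partitioning graphs via single commodity flows.
In {\em STOC}, pages 461--470, 2008.

\bibitem{Rothvoss}
T.~Rothvoss.
Lecture notes on the ARV algorithm for sparsest cut.
arXiv:1607.00854, 2016.

\bibitem{Sherman}
J.~Sherman.
Breaking the multicommodity flow barrier for $O(\sqrt{\log n})$-approximations to sparsest cut.
In {\em FOCS}, pages 363--372, 2009. arXiv:0908.1379.

\bibitem{ST}
D.~D.~Sleator and R.~E.~Tarjan.
A data structure for dynamic trees.
{\em Journal of Computer and System Sciences}, 26(3):362--391, 1983.

\bibitem{SJ}
J.~Spalding-Jamieson.
Optimal average distortion for non-expansive embeddings of Euclidean metrics into the line.
arXiv:2610.41945, 2026.

\end{thebibliography}

\end{document}
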